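# Dephased free fermions with boundary driving: the many-body diffusive band

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the slow spectrum of the full many-body Liouvillian of a tight-binding chain with $L$ sites, dephasing rate $\gamma$, and gain and loss at its ends. We prove that every eigenvalue with real part larger than $-\gamma/2$ is real. The associated relaxation times agree one by one with those of a symmetric exclusion process to within $2/\gamma$, for any length, particle number and boundary rates. Both constants are optimal. We then classify all eigenvalues of order $L^{-2}$ and compute them with error $O(L^{-4})$. They describe bosonic diffusion modes, which at order $L^{-3}$ interact only when they occupy the same level. For the closed chain with $\gamma L\ge9.1$ we prove that the gap is exactly the same at all nontrivial fillings. Finally, we show that the quantum and classical propagators of density correlators differ by $O(1/(\gamma t))$, uniformly in all parameters. The string hypothesis is not used.

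## 1 Introduction

The tight-binding chain with dephasing is among the simplest quantum systems in which diffusion emerges. Its Liouvillian is quartic in the fermions, yet the equations for the correlation functions close order by order [1–3]. At the level of the two-point function, diffusion is carried by a band of real eigenvalues [4].

For a chain with boundary losses, Alba [5] diagonalized the two-point Liouvillian $\mathcal L^{(2)}$ by Bethe ansatz. Using the string hypothesis, he obtained its diffusive band, its gap to order $L^{-3}$, and the long-time density profile. However, $\mathcal L^{(2)}$ accounts for only $L^2$ of the $4^L$ eigenvalues of the full Liouvillian. Higher correlators were left open.

The many-body problem can be mapped to a Hubbard chain with imaginary interaction, whose slow modes were identified with string solutions by Medvedyeva, Essler and Prosen [6]. Recently, Essler and Penc [7] constructed the string eigenoperators of the four-point sector on a ring. For $\gamma\to\infty$, second-order perturbation theory gives the symmetric simple exclusion process (SSEP) [8]. At finite $\gamma$, the connection with the SSEP is supported by studies of current statistics [9,10] and by exact solutions for particular initial states on the infinite line [11,12]. We are not aware of a published proof of it for the many-body spectrum. For the closed chain, Žnidarič [13] observed numerically that the gap does not depend on the filling.

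Here we treat correlators of all orders, at arbitrary $\gamma$. We show that all decay rates $\lambda_k$ with real part below $\gamma/2$ are real. If $\mu_k$ are the decay rates of an explicit SSEP, listed in the same order, then the nonzero rates satisfy

$$
\left|\frac1{\lambda_k}-\frac1{\mu_k}\right|<\frac2\gamma . \tag{1}
$$

Since the longest relaxation times are of order $\gamma L^2$, Eq. (1) remains informative down to $\gamma\sim1/L$.

As a consequence, the eigenvalues of order $L^{-2}$ are labelled by occupation numbers $m_j=0,1,2,\dots$, and read

$$
\varepsilon_{\mathbf m}=-\frac{2\pi^2}{\gamma}\sum_{j\ge1}j^2\left[\frac{m_j}{\ell^2}+\frac{m_j(m_j-1)}{2L^3}\right]+O(L^{-4}), \tag{2}
$$

where $\ell$ is an effective length. The gap formula of Ref. [5] is the case with $m_1=1$ and all other $m_j$ zero. We also prove the observation of Ref. [13] for $\gamma L\ge9.1$, and we establish a dynamical counterpart of (1).

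Section 2 defines the model and the exclusion process. Section 3 proves (1), and section 4 proves (2). The gap of the closed chain is treated in section 5 and the dynamics in section 6. We conclude in section 7. Two calculations are deferred to the appendices.

## 2 The Liouvillian and the exclusion process

We consider $L\ge2$ sites with Hamiltonian

$$
H=\sum_{x=1}^{L-1}(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x), \tag{3}
$$

and Liouvillian

$$
\mathcal L(\rho)=-i[H,\rho]+\sum_\alpha\Big(L_\alpha\rho L_\alpha^\dagger-\tfrac12\{L_\alpha^\dagger L_\alpha,\rho\}\Big). \tag{4}
$$

The jump operators are $\sqrt\gamma\,\hat n_x$ on every site, with $\gamma>0$ and $\hat n_x=c_x^\dagger c_x$, together with $\sqrt{2\gamma_x^-}\,c_x$ and $\sqrt{2\gamma_x^+}\,c_x^\dagger$ at $x=1,L$. We set $\kappa_x=\gamma_x^++\gamma_x^-$ at the ends, $\kappa_x=0$ elsewhere, and $\kappa(X)=\sum_{x\in X}\kappa_x$ for a set of sites $X$. The chain is *closed* if $\kappa_1=\kappa_L=0$.

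Let $c_X^\dagger$ be the ordered product of creation operators on $X$, and $c_X$ its adjoint. For $|X|=n$ and $|Y|=n'$ we define

$$
G_{X,Y}=\mathrm{Tr}(\rho\,O_{X,Y}),\qquad O_{X,Y}=(-1)^{(n+n')\hat N}c_X^\dagger c_Y , \tag{5}
$$

where $\hat N$ is the number operator. Bond $b$ joins sites $b$ and $b+1$. We call it *active* in $X$ if exactly one of these sites belongs to $X$. The set obtained from $X$ by exchanging their occupations is denoted by $X^b$. Appendix A shows that

$$
\frac{dG}{dt}=(\mathcal A-\Gamma)G+\text{terms of order }(n-1,n'-1), \tag{6}
$$

where the last terms are proportional to $\gamma_x^+$. Here $\mathcal A=\sum_{b=1}^{L-1}\mathcal A_b$, and

$$
(\mathcal A_bG)_{X,Y}=i\,(G_{X^b,Y}-G_{X,Y^b}),\qquad
\Gamma=\frac\gamma2|X\triangle Y|+\kappa(X)+\kappa(Y). \tag{7}
$$

The first term in $\mathcal A_b$ is present only if $b$ is active in $X$, and the second only if it is active in $Y$. The operator $\Gamma$ acts by multiplication. In the standard scalar product, $\mathcal A$ is anti-Hermitian.

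The $O_{X,Y}$ form a basis of operators and (6) is triangular. Hence the spectrum of $\mathcal L$, with multiplicities, is the union of the spectra of the blocks $\mathcal A-\Gamma$ (see Ref. [14] for similar uses of triangularity). For $n\neq n'$ one has $\Gamma\ge\gamma/2$, so all eigenvalues have real part at most $-\gamma/2$. We therefore restrict to $n=n'$ and denote the block by $\mathcal L^{(2n)}$.

For $\gamma_x^+=0$ and $\gamma_1^-=\gamma_L^-=\gamma^-$, the block $\mathcal L^{(2)}$ is the operator studied in Ref. [5]. For the closed chain, $\mathcal L^{(2N)}$ also generates the evolution of the density matrix in the $N$-particle sector.

We now introduce the classical model. Let $\sigma_b$ act on functions of $n$-element sets by $(\sigma_bh)(X)=h(X^b)$. Put

$$
\gamma_b=\gamma+\kappa_b+\kappa_{b+1},\qquad D_b=\frac2{\gamma_b},\qquad D=\frac2\gamma,
$$

and define

$$
M=\sum_{b=0}^La_b,\qquad a_0=2\kappa_1\hat n_1,\qquad a_L=2\kappa_L\hat n_L,\qquad a_b=D_b(1-\sigma_b)\quad(1\le b<L). \tag{8}
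$$

We write $M_{\rm end}=a_0+a_L$ and $M_{\rm hop}=M-M_{\rm end}$, and use $M_n$ when $n$ must be displayed. All the $a_b$ are nonnegative, and $a_b$ commutes with $a_{b'}$ if $|b-b'|\ge2$.

The matrix $-M_n$ is the homogeneous part of the equation for the $n$-point density correlators of a SSEP with hopping rates $D_b$, injection rates $2\gamma_x^+$ and removal rates $2\gamma_x^-$. Equivalently, $M$ is a Heisenberg ferromagnet with boundary fields. We denote the eigenvalues of $M_n$ by $\mu_1\le\mu_2\le\cdots$.

## 3 Diffusive band of the full Liouvillian

We call $\lambda$ a *slow rate* if $-\lambda$ is an eigenvalue of $\mathcal L^{(2n)}$ and $\mathrm{Re}\,\lambda<\gamma/2$. In this section we prove the following, for all $L$, $n$, $\gamma$ and boundary rates.

**(a)** *The slow rates are real and nonnegative, and they have no nontrivial Jordan blocks in $\mathcal L^{(2n)}$.*

**(b)** *List them with multiplicity as $\lambda_1\le\lambda_2\le\cdots$. There are at most $\binom Ln$ of them, and $\lambda_k$ exists whenever $\mu_k<\gamma/4$. Every slow rate satisfies*

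$$
\lambda_k\Big(1-\frac{\lambda_k}\gamma\Big)\le\mu_k\le\lambda_k\,\frac{2\gamma-\lambda_k}{2\gamma-3\lambda_k}. \tag{9}
$$

**(c)** *For the closed chain, the second inequality improves to*

$$
\mu_k\le\lambda_k+\frac{\lambda_k^3}{\gamma(2\gamma-3\lambda_k)}. \tag{10}
$$

By (9), $\lambda_k$ and $\mu_k$ vanish together. When they do not vanish, taking reciprocals gives

$$
-\frac1{\gamma-\lambda_k/2}\le\frac1{\mu_k}-\frac1{\lambda_k}\le\frac1{\gamma-\lambda_k},
$$

which implies (1).

The constants are optimal. For the closed chain with $L=2$ and $n=1$, the mode with $\mu=4/\gamma$ gives two rates solving $\lambda(\gamma-\lambda)=4$. They are nonreal with real part $\gamma/2$ if $\gamma<4$. As $\gamma\downarrow4$, the slow one satisfies $\gamma(1/\mu-1/\lambda)\to2$.

### 3.1 Reality of the slow eigenvalues

Let $J$ multiply $G_{X,Y}$ by $(-1)^{\sum_{x\in X}x+\sum_{y\in Y}y}$. It anticommutes with $\mathcal A$ and commutes with $\Gamma$. Thus $J\mathcal L^{(2n)}$ is Hermitian. This is the sublattice symmetry that relates left and right eigenvectors in Ref. [7].

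Let $\mathcal H_\pm$ be the eigenspaces of $J$, and let $P$ project on the diagonal $X=Y$. The diagonal lies in $\mathcal H_+$. Off the diagonal, and in particular on $\mathcal H_-$, we have $\Gamma\ge\gamma$.

Suppose that $\mathcal L^{(2n)}G=-\lambda G$ with $\mathrm{Re}\,\lambda<\gamma/2$. Write $G=u+v$, with $u\in\mathcal H_+$ and $v\in\mathcal H_-$. Then

$$
\mathrm{Re}\,\lambda\,\|G\|^2=\langle G,\Gamma G\rangle\ge\gamma\|v\|^2 ,
$$

and therefore

$$
\langle G,JG\rangle=\|u\|^2-\|v\|^2>0 . \tag{11}
$$

Since $\lambda\langle G,JG\rangle=-\langle G,J\mathcal L^{(2n)}G\rangle$ is real, $\lambda$ is real. If $G=(\mathcal L^{(2n)}+\lambda)G'$ for some $G'$, hermiticity would give

$$
\langle G,JG\rangle=\langle J(\mathcal L^{(2n)}+\lambda)G,G'\rangle=0,
$$

contradicting (11). This proves (a).

### 3.2 Counting the slow rates

For real $\lambda<\gamma$, define a Hermitian matrix $T(\lambda)$ on $\mathcal H_+$ by

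$$
\langle u,T(\lambda)u\rangle=\langle u,(\Gamma-\lambda)u\rangle+\langle\mathcal Au,(\Gamma-\lambda)^{-1}\mathcal Au\rangle . \tag{12}
$$

The eigenvalue equation is equivalent to $v=(\Gamma-\lambda)^{-1}\mathcal Au$ and $T(\lambda)u=0$.

The eigenvalues and eigenvectors of $T(\lambda)$ can be chosen analytic in $\lambda$, and the eigenvalues are positive for $\lambda<0$. If one vanishes at some $\lambda<\gamma/2$, its slope there is $\|v\|^2-\|u\|^2$ for normalized $u$. This is negative by (11). Eigenvalues thus cross zero only downwards, and

$$
\#\{k:\lambda_k<\lambda\}=\#\{\text{negative eigenvalues of }T(\lambda)\},\qquad \lambda\le\gamma/2 . \tag{13}
$$

This is a finite-dimensional instance of the variational principles for operator functions in Ref. [15]. It remains to compare $T(\lambda)$ with $M$. The difficulty is that $\|\mathcal A\|$ can be extensive, so hopping is not small compared with dephasing.

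### 3.3 Currents and two-hop coherences

We identify diagonal arrays with functions $g(X)$. The array $\mathcal A_bg$ is supported on the pairs $Y=X^b$ with $b$ active, where it equals $i[g(Y)-g(X)]$. Different bonds give disjoint supports, and

$$
\langle\mathcal A_bh,\mathcal A_bg\rangle=\gamma_b\langle h,a_bg\rangle .
$$

On this support $\Gamma=\gamma_b+K$, where $K=2\kappa(X\cap Y)$. Define

$$
Vg=\sum_{b=1}^{L-1}\frac{\mathcal A_bg}{\gamma_b}\in\mathcal H_-,\qquad Wg=(1-P)\mathcal AVg\in\mathcal H_+ .
$$

It follows that

$$
\Gamma Vg=\mathcal Ag+KVg,\qquad \mathcal AVg=-M_{\rm hop}g+Wg,\qquad \|Vg\|^2\le\frac{\langle g,Mg\rangle}\gamma . \tag{14}
$$

The last relation is an equality for the closed chain.

Our main estimate is that, for $0\le\lambda\le\gamma/2$,

$$
\langle Vg,KVg\rangle+\langle Wg,(\Gamma-\lambda)^{-1}Wg\rangle\le\theta\,\|Mg\|^2,\qquad \theta=\frac1{\gamma-\lambda/2}. \tag{15}
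$$

To prove it we expand $M^2$ in local terms, as in Knabe's method [16]:

$$
M^2=\sum_{b=0}^{L-1}Q_b+2\sum_{b'\ge b+2}a_ba_{b'} . \tag{16}
$$

Here $Q_b=\frac12(a_b^2+a_{b+1}^2)+\{a_b,a_{b+1}\}$, except that $a_0^2$ and $a_L^2$ have coefficient one. The products in the second sum are nonnegative. We show that the $Q_b$ are nonnegative too, and match each contribution to (15) with a different term of (16).

*Ends.* Group the configurations according to their occupations outside sites $1,2$. Let $X$ and $Z$ have occupations $10$ and $01$ on these two sites. They contribute

$$
\big|2\kappa_1g(X)+D_1[g(X)-g(Z)]\big|^2
$$

to $\langle g,Q_0g\rangle$. The occupations $11$ and $00$ contribute $|a_0g|^2$. Hence $Q_0\ge0$, and likewise $Q_{L-1}\ge0$.

*Adjacent bonds.* Let $1\le b\le L-2$. On sites $b,b+1,b+2$, the configurations affected by $a_b$ or $a_{b+1}$ form triples $(X,Z,Y)$ with occupations $(100,010,001)$ or $(011,101,110)$. For each triple put

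$$
\alpha=D_b[g(X)-g(Z)],\qquad \beta=D_{b+1}[g(Y)-g(Z)].
$$

On the triple, $a_bg=(\alpha,-\alpha,0)$ and $a_{b+1}g=(0,-\beta,\beta)$. Therefore

$$
\langle g,Q_bg\rangle=\sum_{\rm triples}|\alpha+\beta|^2 .
$$

On the other hand, (7) gives $(Wg)_{X,Y}=(Wg)_{Y,X}=-(\alpha+\beta)/2$. These are all the entries with $X\triangle Y=\{b,b+2\}$. They contribute at most

$$
\frac{\langle g,Q_bg\rangle}{2(\gamma-\lambda)}\le\theta\langle g,Q_bg\rangle .
$$

*Disjoint bonds.* The remaining nonzero entries of $Wg$ have $Y=(X^b)^{b'}$, where $b$ and $b'$ are disjoint and active in $X$. For them

$$
(Wg)_{X,Y}=-\Big(\frac1{\gamma_b}+\frac1{\gamma_{b'}}\Big)\big[(1-\sigma_b)(1-\sigma_{b'})g\big](X),
$$

and $\Gamma\ge\gamma_b+\gamma_{b'}$. Moreover,

$$
\|(1-\sigma_b)(1-\sigma_{b'})g\|^2=\gamma_b\gamma_{b'}\langle g,a_ba_{b'}g\rangle .
$$

Their contribution is thus at most

$$
\Big(\frac1{\gamma_b}+\frac1{\gamma_{b'}}\Big)\frac{\gamma_b+\gamma_{b'}}{\gamma_b+\gamma_{b'}-\lambda}\,\langle g,a_ba_{b'}g\rangle\le2\theta\langle g,a_ba_{b'}g\rangle .
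$$

*An end and a distant bond.* Finally,

$$
\langle Vg,KVg\rangle=\sum_{e\in\{0,L\}}\ \sum_{\substack{1\le b<L\\|b-e|\ge2}}\frac{\langle g,a_ea_bg\rangle}{\gamma_b},
$$

and $1/\gamma_b\le2\theta$. Adding all the contributions proves (15).

### 3.4 Comparison with the exclusion process

Let $0\le\lambda\le\gamma/2$. For diagonal $h$, inserting $\Gamma\ge\gamma_b$ on the support of $\mathcal A_bh$ in (12) gives

$$
\langle h,T(\lambda)h\rangle\le\frac\gamma{\gamma-\lambda}\langle h,Mh\rangle-\lambda\|h\|^2 .
$$

By (13) and the min-max principle,

$$
\#\{k:\lambda_k<\lambda\}\ge\#\{k:\mu_k<\lambda(1-\lambda/\gamma)\}. \tag{17}
$$

For the opposite bound we use a trial current, in the spirit of the resolvent estimates of Ref. [17]. Write $u=h+w$ with $h=Pu$, and let $g$ be any diagonal array. Completing squares gives

$$
\begin{aligned}
\langle\mathcal Au,(\Gamma-\lambda)^{-1}\mathcal Au\rangle&\ge2\,\mathrm{Re}\langle Vg,\mathcal Au\rangle-\langle Vg,(\Gamma-\lambda)Vg\rangle,\\
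\langle w,(\Gamma-\lambda)w\rangle&\ge2\,\mathrm{Re}\langle Wg,w\rangle-\langle Wg,(\Gamma-\lambda)^{-1}Wg\rangle,\\
\langle h,M_{\rm end}h\rangle&\ge2\,\mathrm{Re}\langle g,M_{\rm end}h\rangle-\langle g,M_{\rm end}g\rangle .
\end{aligned}
$$

By (14),

$$
\langle Vg,\mathcal Au\rangle=\langle M_{\rm hop}g,h\rangle-\langle Wg,w\rangle,\qquad
\langle Vg,\Gamma Vg\rangle=\langle g,M_{\rm hop}g\rangle+\langle Vg,KVg\rangle .
$$

When the three inequalities are added, the terms linear in $w$ cancel on the right. Using (15), we find

$$
\langle u,T(\lambda)u\rangle\ge2\,\mathrm{Re}\langle Mg,h\rangle-(1-s)\langle g,Mg\rangle-\theta\|Mg\|^2-\lambda\|h\|^2 .
$$

In general we drop the positive term $\lambda\|Vg\|^2$ and take $s=0$. For the closed chain we keep it, and $s=\lambda/\gamma$. The choice $g=(1-s+\theta M)^{-1}h$ yields

$$
\langle u,T(\lambda)u\rangle\ge\Big\langle h,\Big(\frac M{1-s+\theta M}-\lambda\Big)h\Big\rangle .
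$$

Consequently,

$$
\#\{k:\lambda_k<\lambda\}\le\#\Big\{k:\frac{\mu_k}{1-s+\theta\mu_k}<\lambda\Big\}. \tag{18}
$$

Eq. (18) bounds the number of slow rates by $\binom Ln$. Letting $\lambda\downarrow\lambda_k$ in it gives $\mu_k(1-\theta\lambda_k)\le(1-s)\lambda_k$. This is the second inequality in (9), or (10) for the closed chain. Eq. (17) at $\lambda=\lambda_k$ gives the first inequality in (9), and at $\lambda=\gamma/2$ it gives the existence statement. This proves (b) and (c).

## 4 Low-lying eigenvalues

Fix $\gamma$, the boundary rates and an integer $E_*\ge1$. For a sequence $\mathbf m=(m_1,m_2,\dots)$ of nonnegative integers, let $E(\mathbf m)=\sum_jj^2m_j$. We prove the following.

*Suppose that $\kappa_1,\kappa_L>0$. For large $L$, the eigenvalues of $\mathcal L$ with real part larger than $-2\pi^2(E_*+\frac12)/(\gamma L^2)$ are in one-to-one correspondence, including multiplicity, with the sequences satisfying $E(\mathbf m)\le E_*$. They are given by (2), with*

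$$
\ell=L-1+\frac1\gamma\Big(\kappa_1+\frac1{\kappa_1}+\kappa_L+\frac1{\kappa_L}\Big). \tag{19}
$$

*The eigenvalue $\varepsilon_{\mathbf m}$ belongs to $\mathcal L^{(2n)}$ with $n=\sum_jm_j$. For the closed chain the same classification holds in the $N$-particle sector, with $\ell=L$ and the additional restriction $\sum_jm_j\le\min(N,L-N)$. The error is uniform in $N$.*

By (9), $\lambda_k=\mu_k+O(L^{-4})$ in this window. It therefore suffices to prove the statement for $-M$. Constants $C$ in this section are independent of $L$.

### 4.1 One-particle modes

Let $\omega_j$ and $\phi_j$ be the eigenvalues and normalized real eigenvectors of $M_1$. For $\kappa_1,\kappa_L>0$, a low-lying eigenvector is proportional to $\sin(k(x-1)+\vartheta_1)$ on $2\le x\le L-1$, with $\omega=4D\sin^2(k/2)$. The equations at sites $1$ and $2$ give

$$
\tan\vartheta_1=\frac{\beta_1\sin k}{1+\beta_1(1-\cos k)},\qquad
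\beta_1=\frac1\gamma\Big(\kappa_1+\frac2{2\kappa_1-\omega}\Big).
$$

Thus $\vartheta_1=k(\kappa_1+1/\kappa_1)/\gamma+O(k^3)$, and the same holds at the other end. The quantization condition is $k(L-1)+\vartheta_1+\vartheta_L=\pi j$, with $j\ge1$. For fixed $j$ we obtain

$$
\begin{aligned}
\omega_j&=D\pi^2j^2/\ell^2+O(L^{-4}),\\
\phi_j(x)&=L^{-1/2}[e_j(x/L)+O(1/L)],\\
\phi_j(b+1)-\phi_j(b)&=L^{-3/2}[e_j'(b/L)+O(1/L)],
\end{aligned} \tag{20}
$$

where $e_j(x)=\sqrt2\sin(\pi jx)$. On the two end bonds, the last line is replaced by the bound $O(L^{-3/2})$.

For the closed chain, $\phi_j(x)\propto\cos(\pi j(x-\frac12)/L)$ and $\omega_j=4D\sin^2(\pi j/2L)$, with $j\ge0$. Eq. (20) holds with $\ell=L$, $e_0=1$ and $e_j(x)=\sqrt2\cos(\pi jx)$.

### 4.2 Reduction to a bounded number of particles

Let $M^{\rm free}$ be the sum of $n$ copies of $M_1$, acting on symmetric functions $f$ on $\{1,\dots,L\}^n$. Restricting $f$ to distinct points gives a function of sets. Comparing the allowed hops, we find

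$$
(Mf)(X)=(M^{\rm free}f)(X)+\sum_{b:\{b,b+1\}\subset X}D_b\big[f(b,b,Z)+f(b+1,b+1,Z)-2f(b,b+1,Z)\big], \tag{21}
$$

where $Z=X\setminus\{b,b+1\}$.

We use an elementary fact. If a real matrix $A$ has nonpositive off-diagonal entries and $A\xi\ge\alpha\xi$ for a positive vector $\xi$, then every real eigenvalue of $A$ is at least $\alpha$. To see this, evaluate the equation for an eigenvector $\psi$ at a component maximizing $|\psi_i|/\xi_i$.

For $\kappa_1,\kappa_L>0$, take $f=\phi_1^{\otimes n}$, with $\phi_1>0$. Each bracket in (21) is nonnegative, as in Liggett's comparison of exclusion with independent particles [18]. Hence $M_n\ge n\omega_1$, and only $n\le E_*$ can contribute.

For the closed chain, $M$ commutes with the total spin. The sector $N$ contains one vector from each multiplet of spin $L/2-n$ with $n\le\min(N,L-N)$. On these multiplets

$$
\sum_{x<y}(1-\sigma_{xy})=n(L+1-n),
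$$

where $\sigma_{xy}$ exchanges two sites. Writing $\sigma_{xy}$ as a product of adjacent exchanges, each used at most twice, and applying Cauchy–Schwarz gives $1-\sigma_{xy}\le4LM/D$. Thus $M\ge Dn/(4L^2)$ on these multiplets, a bound of the type used in Ref. [19].

It follows that the low spectrum of $M_N$ coincides with that of $M_n$ for $n=\min(N,L-N,n_0)$, where $n_0$ is a fixed integer larger than $4\pi^2(E_*+1)$. In this case we supplement $\mathbf m$ with the zero-mode occupation $m_0=n-\sum_{j\ge1}m_j$. From now on $n$ is fixed in both cases.

### 4.3 Completeness of the bosonic modes

We compare $M_n$ with free bosons on $L'=L-n+1$ sites, using a change of coordinates also employed in Ref. [20]. Given $h$, define a symmetric function $f$ by

$$
f(y_1,\dots,y_n)=h(\{y_1,y_2+1,\dots,y_n+n-1\}),\qquad 1\le y_1\le\dots\le y_n\le L'.
$$

Let $\chi$ be the indicator of configurations containing neighbouring particles. These correspond to coinciding $y$'s. Then

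$$
n!\,(\|h\|^2-\|\chi h\|^2)\le\|f\|^2\le n!\,\|h\|^2,\qquad
\langle f,M^{\rm free}_{L'}f\rangle\le n!\,\langle h,Mh\rangle . \tag{22}
$$

The first relation counts permutations. For the second, let $\nu_s$ be the number of $y$'s equal to $s$. An exclusion move corresponding to $s\to s+1$ appears $n!\,\nu_s/\prod_r\nu_r!\le n!$ times in the free quadratic form. The same count applies to the boundary potentials. An exclusion move across an end bond corresponds to a free move across that end bond. Since $D_b\le D$, the free rate never exceeds the exclusion rate. This proves (22).

Any function on $L'$ points satisfies $|f(s)|^2\le\frac2{L'}\|f\|^2+2L'\|\nabla f\|^2$. Applying this in one coordinate, at a point equal to another coordinate, and using (22), we obtain

$$
\|\chi h\|^2\le CL\,\langle h,(M+L^{-2})h\rangle . \tag{23}
$$

Next, let $f_{\mathbf m}$ be the normalized symmetric product of the $\phi_j$ with occupations $\mathbf m$. Let $h_{\mathbf m}$ be the restriction of $\sqrt{n!}\,f_{\mathbf m}$ to distinct points, and set

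$$
\Omega_{\mathbf m}=\sum_jm_j\omega_j,\qquad r_{\mathbf m}=(M-\Omega_{\mathbf m})h_{\mathbf m}.
$$

By (20), the Gram matrix of any fixed set of $h_{\mathbf m}$ is $1+O(1/L)$. By (21), $r_{\mathbf m}$ has entries $O(L^{-n/2-2})$ on the $O(L^{n-1})$ configurations with $\chi=1$, and vanishes elsewhere. Together with (23), this gives

$$
\|r_{\mathbf m}\|\le CL^{-5/2},\qquad \|(M+L^{-2})^{-1/2}r_{\mathbf m}\|\le CL^{-2}. \tag{24}
$$

List the values $E(\mathbf m)$ with total occupation $n$ as $E_1\le E_2\le\cdots$. Using the $h_{\mathbf m}$ as trial vectors gives $\mu_k\le D\pi^2(E_k+o(1))/L^2$. On the span of the first $k$ eigenvectors of $M$, Eq. (23) then gives $\|\chi h\|^2=O(1/L)\|h\|^2$. The min-max principle and (22) give the matching lower bound on $\mu_k$.

The low spectrum therefore forms separated clusters near $D\pi^2E/L^2$. Each cluster has one eigenvalue for each $\mathbf m$ with $E(\mathbf m)=E$.

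### 4.4 Interaction between the modes

Let $\Pi$ project on one cluster, and let $\mathbf m,\mathbf m'$ belong to it. Eigenvalues $\mu$ outside the cluster satisfy $|\mu-\Omega_{\mathbf m}|\ge(\mu+L^{-2})/C$. By (24),

$$
\|(M+L^{-2})^{1/2}(1-\Pi)h_{\mathbf m}\|\le CL^{-2}.
$$

The vectors $\psi_{\mathbf m}=\Pi h_{\mathbf m}$ are thus a basis of the cluster with Gram matrix $1+O(1/L)$. Using (24) once more, and (20) for $\Omega_{\mathbf m'}$, we find

$$
\langle\psi_{\mathbf m},(M-D\pi^2E/\ell^2)\psi_{\mathbf m'}\rangle=\langle h_{\mathbf m},r_{\mathbf m'}\rangle+O(L^{-4}). \tag{25}
$$

We evaluate the right side with (20) and (21). The end bonds, the exclusion among the remaining coordinates, and the replacement of sums by integrals each contribute $O(L^{-4})$. In terms of boson operators $d_j$,

$$
\langle h_{\mathbf m},r_{\mathbf m'}\rangle=\frac D{L^3}\sum_{j,k,p,q}U_{jkpq}\langle\mathbf m|d_j^\dagger d_k^\dagger d_pd_q|\mathbf m'\rangle+O(L^{-4}),\qquad
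U_{jkpq}=\int_0^1e_je_ke_p'e_q'\,dx .
$$

Only terms with $j^2+k^2=p^2+q^2$ occur within a cluster. For $j,k,p,q\ge1$,

$$
U_{jkpq}=\pi^2pq\int_0^1[\cos\pi(j-k)x\mp\cos\pi(j+k)x]\,[\cos\pi(p-q)x\pm\cos\pi(p+q)x]\,dx ,
$$

with upper signs for sines and lower signs for cosines. The integral vanishes unless the two brackets share a frequency. Since $(j-k)^2+(j+k)^2=(p-q)^2+(p+q)^2$, they then share both, and $\{j,k\}=\{p,q\}$.

For $j\ne k$ the two nonzero contributions cancel. For $j=k$ we get $U_{jjjj}=\pi^2j^2/2$. Terms containing the zero mode vanish, either because $e_0'=0$ or by the same frequency argument.

The matrix (25) is therefore diagonal up to $O(L^{-4})$, with entries

$$
\frac{D\pi^2}{2L^3}\sum_jj^2m_j(m_j-1).
$$

Orthonormalizing the basis changes it only by $O(L^{-4})$. This proves (2).

For a single excitation with $j=1$ and $\kappa_1=\kappa_L=\gamma^-$, expanding (2) gives

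$$
\varepsilon=-\frac{2\pi^2}{\gamma L^2}+\frac{4\pi^2\,(2-\gamma\gamma^-+2(\gamma^-)^2)}{\gamma^2\gamma^-L^3}+O(L^{-4}),
$$

which is the formula obtained in Ref. [5] from the string hypothesis.

## 5 Gap of the closed chain at arbitrary filling

We now prove an exact identity at finite $L$.

*Let the chain be closed and $\gamma L\ge9.1$. For every $1\le N\le L-1$, the gap of $\mathcal L^{(2N)}$ equals the gap of $\mathcal L^{(2)}$. It comes from a simple real eigenvalue.*

In our units, Ref. [13] estimates that the diffusive regime begins at $\gamma L\simeq2\sqrt2\,\pi\simeq8.9$.

Let $\omega_1=4D\sin^2(\pi/2L)$. We first show that the spectrum of $M_N$ consists of $0$ and $\omega_1$, both simple, and eigenvalues not smaller than $2\omega_1$.

Spin $L/2$ gives the eigenvalue $0$. Spin $L/2-1$ gives $\omega_1,\dots,\omega_{L-1}$, with $\omega_2\ge3\omega_1$ for $L\ge3$. Appendix B proves that the energies of spin $L/2-2$ are at least $2\omega_1$. For the remaining spins we use the theorem of Nachtergaele, Spitzer and Starr [21]: in the open spin-$\frac12$ Heisenberg ferromagnet, the lowest energy at total spin $S$ is a decreasing function of $S$.

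The hypothesis implies $\omega_1\le2\pi^2/(\gamma L^2)<6\gamma/25$. By section 3, $\mathcal L^{(2)}$ has a smallest nonzero slow rate $\lambda_*$, which is its gap. With $s=\lambda_*/\gamma$, Eq. (9) gives $\lambda_*(1-s)\le\omega_1$. Since $s<1/2$, we conclude that $s<2/5$.

For the closed chain, $\mathcal L^{(2N)}$ acts on $N$-particle matrices as

$$
G\mapsto i[H,G]-\frac\gamma2\sum_x[\hat n_x,[\hat n_x,G]].
$$

One-body operators form an invariant subspace, on which the action is that of $\mathcal L^{(2)}$. Their restriction to the $N$-particle sector is injective for $1\le N\le L-1$. Hence $0$ and $\lambda_*$ are slow rates of $\mathcal L^{(2N)}$.

Suppose that this sector had a third slow rate $\lambda_3\le\lambda_*$. The right side of (10) is increasing in $\lambda_k$, so

$$
2\lambda_*(1-s)\le2\omega_1\le\mu_3\le\lambda_*\Big(1+\frac{s^2}{2-3s}\Big).
$$

This implies $(1-s)(2-5s)\le0$, contradicting $s<2/5$. The statement follows.

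## 6 Dynamics of the density correlators

*There is an absolute constant $C$ such that, for all $L$, $n$, $\gamma$, boundary rates and $t>0$,*

$$
\big\|Pe^{t\mathcal L^{(2n)}}P-e^{-tM_n}\big\|\le\frac C{\gamma t}. \tag{26}
$$

The norm is the operator norm on $\ell^2$. For the closed chain, the first matrix contains the transition probabilities between $n$-particle occupation configurations. With pure losses, it evolves $\langle\hat n_{x_1}\cdots\hat n_{x_n}\rangle$ from any initial state diagonal in the occupation basis.

### 6.1 Comparison of the resolvents

Let $R(z)=(z-\mathcal L^{(2n)})^{-1}$ and $R_M(z)=(z+M)^{-1}$. By section 3.1, both exist on

$$
\mathcal S=\{z\ne0:\ \mathrm{Re}\,z\ge-\gamma/4,\ |\mathrm{Im}\,z|\ge-\mathrm{Re}\,z\}.
$$

Write $G=R(z)F=u+v$ as in section 3.1, and put $p=\max(|\langle G,F\rangle|,|\langle JG,F\rangle|)$. The real part of $\langle G,F\rangle$ and the imaginary part of $\langle JG,F\rangle$ give

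$$
\gamma\|v\|^2\le\langle G,\Gamma G\rangle\le p-\mathrm{Re}\,z\,\|G\|^2,\qquad
|\mathrm{Im}\,z|\,(\|u\|^2-\|v\|^2)\le p .
$$

On $\mathcal S$ these imply $\|G\|^2\le p\,(4/\gamma+2/|\mathrm{Im}\,z|)$ and $\langle G,\Gamma G\rangle\le4p$. Hence

$$
\|R(z)\|\le\frac4\gamma+\frac2{|\mathrm{Im}\,z|},\qquad \|\Gamma^{1/2}R(z)\Gamma^{1/2}\|\le4 . \tag{27}
$$

Eq. (14) gives

$$
(z-\mathcal L^{(2n)})(1+V)g=(z+M)g+\Xi_zg,\qquad \Xi_z=zV+KV-W,
$$

where $\Xi_zg$ is off-diagonal. Thus $R(z)P=[1+V-R(z)\Xi_z]R_M(z)$.

Put $\Delta(z)=PR(z)P-R_M(z)$. For diagonal unit vectors $h,h'$, let $g=R_M(z)h$ and $g'=R_M(\bar z)h'$. We apply the preceding identity at $z$ and at $\bar z$, using $R(z)^\dagger=JR(\bar z)J$. The result is

$$
\langle h',\Delta(z)h\rangle=\langle Vg',(z+K)Vg\rangle+\langle JR(\bar z)\Xi_{\bar z}g',\Xi_zg\rangle . \tag{28}
$$

On $\mathcal S$ we have $|z+\mu|\ge(|z|+\mu)/3$ for $\mu\ge0$. Therefore $\|Mg\|\le3$ and $|z|\langle g,Mg\rangle\le9$. For $|z|\le\gamma$, Eq. (14) and Eq. (15) at $\lambda=0$ now give

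$$
|z|\,\|Vg\|^2\le\frac9\gamma,\qquad \langle Vg,KVg\rangle\le\frac9\gamma,\qquad \|\Gamma^{-1/2}\Xi_zg\|\le\frac9{\sqrt\gamma},
$$

where we also used $K\le\Gamma$. The same bounds hold for $g'$. Substituting in (28) and using (27), we obtain

$$
\|\Delta(z)\|\le\frac C\gamma,\qquad z\in\mathcal S,\quad |z|\le\gamma . \tag{29}
$$

### 6.2 Long-time limit

Both semigroups in (26) are contractions, so we may assume $\gamma t\ge4$. Their difference is $(2\pi i)^{-1}\int e^{zt}\Delta(z)\,dz$. We take the contour along the boundary of $\mathcal S$, passing to the right of the origin on a circle of radius $1/t$.

On the bounded part, between the points $\gamma(-1\pm i)/4$, we have $\int|e^{zt}||dz|\le C/t$. By (29), this part contributes at most $C/(\gamma t)$.

On the two vertical half-lines we integrate by parts. The endpoint terms are again bounded by $C/(\gamma t)$. The remaining integrand is $t^{-1}e^{zt}(PR^2P-R_M^2)$. By Plancherel's theorem and contractivity,

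$$
\int_{\mathbb R}\|R(\gamma/4+iy)h\|^2dy\le\frac{4\pi}\gamma .
$$

On the half-lines, $R(z)=[1+\frac\gamma2R(z)]R(z+\gamma/2)$, and $\|R(z)\|\le12/\gamma$ by (27). Thus $\int\|R(z)h\|^2|dz|\le C/\gamma$ there. The same argument applies to $R^\dagger$ and $R_M$. Cauchy–Schwarz bounds each matrix element of the remaining integral by $C/(\gamma t)$, which proves (26).

## 7 Conclusions

We have extended the diffusive band of Ref. [5] from the two-point function to the full Liouvillian. In the half-plane $\mathrm{Re}\,\varepsilon>-\gamma/2$ the spectrum is real, and it matches that of an exclusion process level by level. The comparison rests on (15), which bounds the two-hop coherences by the square of the classical generator with no dependence on system size. It gives the many-body levels (2), the equality of the gaps at all nontrivial fillings, and the uniform estimate (26).

Our results do not describe the spectrum at $\mathrm{Re}\,\varepsilon\le-\gamma/2$. This region contains the complex eigenvalues and, for some parameters, part of the real band found in Ref. [5]. The equality of the gaps for $\gamma L<9.1$ also remains unproved.

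The argument of section 3.1 needs only a bipartite hopping graph, whereas our proof of (15) uses the geometry of the chain. Finding its analogue in higher dimensions would be a natural next step.

## Appendix A: The hierarchy of correlators

We compute the adjoint of (4) on $O_{X,Y}$. A nearest-neighbour hop does not change the order of the fermions. Hence $i[H,c_X^\dagger]=i\sum_bc^\dagger_{X^b}$, summed over active bonds. This identity and its adjoint give $\mathcal A$. Dephasing at $x$ acts as $-\frac\gamma2[\hat n_x,[\hat n_x,\cdot\,]]$, which is multiplication by $-\gamma/2$ if $x\in X\triangle Y$ and by zero otherwise.

For an end site $x$, write $O_{X,Y}=\pm\,o\,O'$, with $o\in\{1,c_x,c_x^\dagger,\hat n_x\}$. Here $O'$ contains the operators on the other sites and the parity factor in (5), and it commutes with $\hat n_x$.

If $o$ is even, the parity factor ensures that $O'$ commutes with $c_x$ and $c_x^\dagger$. If $o$ is odd, $O'$ anticommutes with them, and the jump terms vanish because $c_x^\dagger oc_x=c_xoc_x^\dagger=0$. In both cases the boundary dissipator acts on $o$ alone:

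$$
1\mapsto0,\qquad c_x\mapsto-\kappa_xc_x,\qquad c_x^\dagger\mapsto-\kappa_xc_x^\dagger,\qquad \hat n_x\mapsto-2\kappa_x\hat n_x+2\gamma_x^+ .
$$

The constant $2\gamma_x^+$ removes $x$ from both $X$ and $Y$. This proves (6) and (7).

## Appendix B: Two-magnon energies of the closed chain

Let $L\ge4$, and let $h(x,y)$ be a two-particle eigenvector of $M/D$ with total spin $L/2-2$ and eigenvalue $\omega$. Define

$$
\begin{aligned}
F_{a,b}&=h(a+1,b+1)-h(a+1,b)-h(a,b+1)+h(a,b),&&1\le a,\quad a+2\le b\le L-1,\\
\Phi_a&=h(a+2,a+3)-h(a+1,a+3)-h(a,a+2)+h(a,a+1),&&1\le a\le L-3 .
\end{aligned}
$$

These are the overlaps of $h$ with two adjacent-site singlets and with two nested singlets. Those states form the Temperley–Lieb basis of this spin sector [21,22], so the overlaps do not all vanish.

Acting with $\sum_b(1-\sigma_b)$ on the singlets gives

$$
\begin{aligned}
\omega F_{a,b}&=4F_{a,b}-F_{a-1,b}-F_{a+1,b}-F_{a,b-1}-F_{a,b+1}\qquad(b\ge a+3),\\
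\omega F_{a,a+2}&=4F_{a,a+2}-F_{a-1,a+2}-F_{a,a+3}-\Phi_a,\\
\omega\Phi_a&=2\Phi_a-2F_{a,a+2}-F_{a-1,a+1}-F_{a+1,a+3},
\end{aligned}
$$

with $F_{0,b}=F_{a,L}=0$. The matrix on the right has nonpositive off-diagonal entries.

Put $k=\pi/L$ and $s_a=\sin(ka)$, and consider the positive vector

$$
F_{a,b}=s_as_b,\qquad \Phi_a=s_{a+1}(s_a+s_{a+2})=2\cos k\;s_{a+1}^2 .
$$

It satisfies the first two equations with $\omega=4-4\cos k=2\omega_1/D$. For this value of $\omega$, the right side of the third equation exceeds the left side by

$$
2(1-\cos k)\big(1+\cos k-2\cos k\;s_{a+1}^2\big)\ge0 .
$$

The elementary fact stated in section 4.2 shows that every energy of $M$ in this spin sector is at least $2\omega_1$.

## References

[1] M. Žnidarič, J. Stat. Mech. L05002 (2010).

[2] V. Eisler, J. Stat. Mech. P06007 (2011).

[3] B. Žunkovič, New J. Phys. **16**, 013042 (2014).

[4] M. Esposito and P. Gaspard, Phys. Rev. B **71**, 214302 (2005); J. Stat. Phys. **121**, 463 (2005).

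[5] V. Alba, *Free fermions with dephasing and boundary driving: Bethe Ansatz results*, arXiv:2309.12978.

[6] M. V. Medvedyeva, F. H. L. Essler and T. Prosen, Phys. Rev. Lett. **117**, 137202 (2016).

[7] F. H. L. Essler and P. Penc, *Interacting hydrodynamic modes in spinless fermions with dephasing noise*, arXiv:2607.25938.

[8] Z. Cai and T. Barthel, Phys. Rev. Lett. **111**, 150403 (2013).

[9] M. Žnidarič, *Large-deviation statistics of a diffusive quantum spin chain and the additivity principle*, arXiv:1401.7341.

[10] J. Costa, P. Ribeiro and A. De Luca, *Emergence of universality in transport of noisy free fermions*, arXiv:2504.00188.

[11] T. Ishiyama, K. Fujimoto and T. Sasamoto, J. Stat. Mech. 033103 (2025), arXiv:2501.07095.

[12] T. Ishiyama, K. Fujimoto and T. Sasamoto, *Exact current fluctuations in a tight-binding chain with dephasing noise*, arXiv:2504.06989.

[13] M. Žnidarič, *Relaxation times of dissipative many-body quantum systems*, arXiv:1507.07773.

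[14] B. Buča, C. Booker, M. Medenjak and D. Jaksch, New J. Phys. **22**, 123040 (2020).

[15] H. Langer, M. Langer and C. Tretter, Indiana Univ. Math. J. **51**, 1427 (2002); D. Eschwé and M. Langer, Integr. Equ. Oper. Theory **49**, 287 (2004).

[16] S. Knabe, J. Stat. Phys. **52**, 627 (1988).

[17] C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).

[18] T. M. Liggett, *Interacting Particle Systems*, Springer (1985), chapter VIII.

[19] M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).

[20] M. Napiórkowski and R. Seiringer, Lett. Math. Phys. **111**, 31 (2021).

[21] B. Nachtergaele, W. Spitzer and S. Starr, *Ferromagnetic ordering of energy levels*, J. Stat. Phys. **116**, 719 (2004).

[22] H. N. V. Temperley and E. H. Lieb, Proc. R. Soc. Lond. A **322**, 251 (1971).
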